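\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\G}{\Gamma}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\centerline{\bf The Thick Regular Near Polygons with Quads}
\centerline{\bf and Diameter at Least Four}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.\ }
Let $\G$ denote a thick regular near $2D$-gon with $D\ge4$ and intersection
number $c_2\ge2$. We prove that $\G$ is a Hamming graph or a dual polar graph.
This completes a classification begun by Brouwer and Wilbrink in 1983, in which
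the case $c_2=2$, $c_3\ge4$ was left open. To exclude that case we pass to
diameter four and study the vertices at distance two from a hex. We obtain two
inequalities for the intersection numbers, and show that they are incompatible
when lines have at least $18$ vertices. We treat shorter lines by combining the
inequalities with the eigenvalue multiplicities of a hex.

\section{Introduction}

Near polygons were introduced by Shult and Yanushka \cite{SY}. The regular ones
form a class of distance-regular graphs which includes the bipartite
distance-regular graphs, the generalized polygons of even gonality, the Hamming
graphs, and the dual polar graphs \cite{Cam}. Accounts of their theory appear in
\cite[Chapter 6]{BCN}, \cite{DKT}, and \cite{DBbook}.

Brouwer and Wilbrink \cite{BW} set out to classify the thick regular near
$2D$-gons with $D\ge4$ which have quads, that is, which satisfy $c_2\ge2$.
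Their work, with a correction by De Bruyn \cite{DB}, shows that such a graph is
a Hamming graph or a dual polar graph unless
\begin{equation}\label{open}
c_2=2,\qquad c_3\ge4 .
\end{equation}
The same exception appears in the survey \cite[Theorem 9.11]{DKT}. De Bruyn and
Vanhove \cite{DV} obtained the full conclusion under the additional assumption
that the graph is Q-polynomial. In this article we show, with no additional
assumption, that (\ref{open}) does not occur.

Two of our steps resemble devices which Caughman, MacLean, and Terwilliger \cite{CMT} used for
almost-bipartite P- and Q-polynomial schemes. The first is to take a vector in an
extreme eigenspace and supplement the eigenvalue equation with a second linear
relation, so that the raising and lowering matrices can be separated. The second
is to extract numerical information from traces of words in the Terwilliger
algebra. In \cite{CMT} the second relation comes from the Q-polynomial property.
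Here it comes from the lines. This is too weak to determine all the modules of
the Terwilliger algebra, but it does determine how a hex meets the
subconstituents of a nearby vertex, up to one parameter.

We now outline the results. Let $\G$ denote a thick regular near octagon
satisfying (\ref{open}), with lines of size $s+1$. Let $H$ denote a hex of $\G$,
and let $x$ denote a vertex at distance two from $H$. We describe the distances
from $x$ to the vertices of $H$ in terms of one integer $j(x)$
(Lemma \ref{special}, Theorem \ref{Z}), and we find a weighted mean of this
integer (Lemma \ref{mean}). Counting vertices gives a first inequality
(Theorem \ref{first}). We then show that many hexes through $x$ meet $H$ in a
single vertex, and that none of these contains a line leading from $x$ toward
$H$. This gives a second inequality (Theorem \ref{second}). Together the two
imply $s\le16$ (Lemma \ref{sixteen}). The multiplicities of $H$ leave two
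possibilities for $(s,c_3)$ (Lemma \ref{two}), which we exclude
(Theorem \ref{none}). The classification follows (Theorem \ref{main}).

The material in Sections 2--5 is known, and we include most of the short proofs.
Our study of the vertices of $H$ nearest to $x$, and the count of vertices around
a hex, follow the approach of \cite{BW}; compare also the valuations of De Bruyn
and Vandecasteele \cite{Val}. The main new ingredient is Theorem \ref{second}.

\section{Regular Near Polygons}

Let $\G$ denote a distance-regular graph with vertex set $X$, distance function
$\partial$, diameter $D$, and intersection numbers $a_i,b_i,c_i$
\cite[Section 4.1]{BCN}. For a vertex or nonempty set of vertices $Y$, let
$\G_i(Y)$ denote the set of vertices at distance $i$ from $Y$. By a {\em line} we
mean a maximal clique.

\begin{definition}
We call $\G$ a {\em regular near $2D$-gon} whenever each edge lies on a unique
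line, and each line contains a unique vertex nearest to any given vertex. In this
case every line has $s+1$ vertices, where $s:=a_1+1$. We call $\G$ {\em thick}
whenever $s\ge2$.
\end{definition}

From now on, $\G$ denotes a thick regular near $2D$-gon. Suppose
$\partial(x,y)=i$. Exactly $c_i$ lines through $y$ meet $\G_{i-1}(x)$, and on each
remaining line through $y$, all vertices but $y$ lie in $\G_{i+1}(x)$. Hence each
vertex is on $c_D$ lines, and
\[
b_i=s(c_D-c_i)\qquad(0\le i\le D).
\]
Put $\kappa_i:=|\G_i(x)|$ and $\ell_i:=b_1\cdots b_i/(c_1\cdots c_i)$, so that
$\ell_0=1$ and $\ell_D=0$. Since $b_0=b_i+sc_i$, we have
$\kappa_i=\ell_i+s\ell_{i-1}$ for $1\le i\le D$. Therefore, for an indeterminate $z$,
\begin{equation}\label{gen}
\sum_{i=0}^{D}\kappa_iz^i=(1+sz)\sum_{i=0}^{D-1}\ell_iz^i .
\end{equation}

We will use the following result, due to Brouwer and Wilbrink \cite{BW} and
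De Bruyn \cite{DB}.

\begin{theorem}\label{known}{\rm\cite[Theorem 9.11]{DKT}}
Let $\G$ denote a thick regular near $2D$-gon with $D\ge4$. Suppose that
$c_2\ge3$, or that $c_2=2$ and $c_3=3$. Then $\G$ is a dual polar graph or a
Hamming graph.
\end{theorem}

\section{The Smallest Eigenvalue}

In this section we separate the raising and lowering matrices on the last
eigenspace, and we evaluate a trace.

Let $A$ denote the adjacency matrix of $\G$. Fix $x\in X$, and let $E_i^*$ denote
the diagonal $(0,1)$-matrix which projects onto the coordinates in $\G_i(x)$. Then
$A=R+F+L$, where
\[
R=\sum_iE^*_{i+1}AE^*_i,\qquad F=\sum_iE^*_iAE^*_i,\qquad
L=\sum_iE^*_{i-1}AE^*_i .
\]

\begin{lemma}\label{split}
Let $w\in\mathbb R^X$ satisfy $Aw=-c_Dw$. Then the entries of $w$ on any line sum
to zero. Moreover, for $0\le i\le D$,
\[
LE^*_{i+1}w=(c_i-c_D)E^*_iw,\qquad RE^*_{i-1}w+FE^*_iw=-c_iE^*_iw .
\]
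\end{lemma}

\begin{proof}
We have $A+c_DI=NN^t$, where $N$ is the vertex-line incidence matrix. Hence
$N^tw=0$, which is the first assertion. For $y\in\G_i(x)$, sum this relation over
the $c_D-c_i$ lines through $y$ which meet $\G_{i+1}(x)$. This gives the equation
for $L$. Subtract it from $E_i^*Aw=-c_DE_i^*w$ to get the other equation.
\end{proof}

\begin{lemma}\label{idem}
The scalar $-c_D$ is an eigenvalue of $A$. Let $E$ denote its primitive
idempotent. Then there exists $\omega>0$ such that
$E_{yz}=\omega(-s)^{-\partial(y,z)}$ for all $y,z\in X$.
\end{lemma}

\begin{proof}
The vector with $y$-entry $(-s)^{-\partial(x,y)}$ is annihilated by $N^t$, so
$-c_D$ is an eigenvalue. Since $\G$ is distance-regular, $E_{yz}=\omega_i$ depends
only on $i=\partial(y,z)$, and $\omega_0=\tr(E)/|X|>0$. Applying Lemma \ref{split}
to column $x$ of $E$, we find $b_i\omega_{i+1}=(c_i-c_D)\omega_i$. Thus
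$\omega_{i+1}=-\omega_i/s$ for $i<D$.
\end{proof}

The next lemma is the Krein condition for $E$.

\begin{lemma}\label{krein}
We have $\sum_{i=0}^{D-1}\ell_i(-s)^{-3i}\ge0$.
\end{lemma}

\begin{proof}
Let $A^*=A^*(x)$ denote the diagonal matrix with $yy$-entry $E_{xy}$. The matrix
$EA^*E$ is real and symmetric, so
\[
0\le\tr(EA^*EA^*E)=\sum_{y,z\in X}E_{xy}E_{xz}E_{yz}^2 .
\]
Summing over $x$ and using $E^2=E$, we get $\sum_{y,z}E_{yz}^3\ge0$. Hence
$\sum_i\kappa_i(-s)^{-3i}\ge0$. Now apply (\ref{gen}), and note that $1-s^{-2}>0$.
\end{proof}

\section{Closed Sets}

In this section we assume $c_2\ge2$. We call a set $H\subseteq X$ {\em closed}
whenever it contains every shortest path between two of its vertices, and every
line through two of its vertices. An intersection of closed sets is closed.

\begin{theorem}\label{sub}{\rm(\cite{BW}; see also \cite[Chapter 2]{DBbook})}
Suppose $\partial(x,y)=i\ge1$. Then $x,y$ lie in a unique closed set $\cl{x,y}$ of
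diameter $i$. This set induces a regular near $2i$-gon with the same parameters
$s,c_1,\ldots,c_i$. Its lines through $y$ are the $c_i$ lines through $y$ which
meet $\G_{i-1}(x)$.
\end{theorem}

By the uniqueness, any closed set containing $x$ and $y$ contains $\cl{x,y}$. We
call $\cl{x,y}$ a {\em quad} if $i=2$ and a {\em hex} if $i=3$.

\begin{theorem}\label{pq}{\rm\cite[Proposition 2.6]{SY}}
Let $x$ denote a vertex and $Q$ a quad. Then one of the following holds.
\begin{enumerate}
\item There exists $y\in Q$ such that $\partial(x,z)=\partial(x,y)+\partial(y,z)$
for all $z\in Q$.
\item The set of vertices of $Q$ nearest to $x$ meets each line of $Q$ exactly once.
\end{enumerate}
\end{theorem}

In case (ii) we call $x$ {\em ovoidal} for $Q$.

\begin{lemma}\label{gate}
Let $H$ denote a closed set, and let $y,y'\in H$ and $x\notin H$. Then
$\partial(y,x)+\partial(x,y')\ge\partial(y,y')+2$. In particular, if $x$ is
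adjacent to $y$, then $\partial(x,y')=1+\partial(y,y')$.
\end{lemma}

\begin{proof}
Let $y=x_0,x_1,\ldots,x_m=y'$ denote a walk with $m\le\partial(y,y')+1$. It
suffices to show that the walk stays in $H$. Suppose $x_i\in H$ and $i<m$. Then
\[
\partial(x_{i+1},y')\le m-i-1\le\partial(y,y')-i\le\partial(x_i,y').
\]
So the vertex of the line $x_ix_{i+1}$ nearest to $y'$ is not $x_i$. That vertex
is on a shortest path from $x_i$ to $y'$, so it is in $H$. Hence the whole line is
in $H$.
\end{proof}

\section{Near Octagons with $c_2=2$}

In view of Theorems \ref{known} and \ref{sub}, our task is to rule out the
following situation.

\begin{definition}\label{setup}
Let $\G$ denote a thick regular near octagon ($D=4$) with $c_2=2$ and $c_3\ge4$. We
abbreviate
\[
k:=c_3,\qquad v:=c_4,\qquad u:=v-k,\qquad h:=1+s(k-1)+s^2\binom{k-1}2 .
\]
\end{definition}

Each quad is an $(s+1)\times(s+1)$ grid. By (\ref{gen}), each hex has $(s+1)h$
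vertices, and
\begin{equation}\label{size}
|X|=(s+1)\left(1+s(v-1)+s^2\binom{v-1}2\Bigl(1+\frac{su}k\Bigr)\right).
\end{equation}
For a hex $H$ through a vertex $x$, we refer to the set of the $k$ lines of $H$
through $x$ as a {\em block at $x$}.

\begin{lemma}\label{steiner}
With reference to Definition \ref{setup}, any two lines through a vertex $x$ lie
in a unique quad, and any three lie in a unique hex. Thus the blocks at $x$ form a
Steiner system $S(3,k,v)$.
\end{lemma}

\begin{proof}
Let $a,b,c$ denote distinct lines through $x$, and pick vertices $z_a,z_b,z_c$ on
them other than $x$. The quad on $a,b$ is $Q=\cl{z_a,z_b}$. Pick
$y\in Q\cap\G_2(x)$. We have $z_c\notin Q$, so $\partial(z_c,y)=3$ by
Lemma \ref{gate}. The hex $\cl{z_c,y}$ contains $x$, and hence $Q$ and $c$. Any hex
containing $a,b,c$ contains $Q$ and $z_c$, so it equals $\cl{z_c,y}$.
\end{proof}

The numbers of blocks at $x$ containing two given lines and one given line are,
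respectively,
\begin{equation}\label{lr}
\lambda:=\frac{v-2}{k-2},\qquad r:=\frac{\lambda(v-1)}{k-1}.
\end{equation}
We have $u=(k-2)(\lambda-1)$, and $u>0$ since $b_3>0$. Hence $u\ge2$, and we may
define
\begin{equation}\label{xi}
\xi:=\frac{(k-1)(k-3)}{u-1}.
\end{equation}

\begin{lemma}\label{upper}
With reference to Definition \ref{setup}, we have $u<s^2k$ and $\xi>(k-4)/s^2$.
\end{lemma}

\begin{proof}
Lemma \ref{krein} reads
\[
1-\frac{v-1}{s^2}+\frac1{s^4}\binom{v-1}2\Bigl(1-\frac u{s^2k}\Bigr)\ge0 .
\]
If $u\ge s^2k$ then $v-1>s^2$, and the left side is negative. This proves the first
bound. The second follows since $(k-1)(k-3)>k(k-4)$.
\end{proof}

\begin{lemma}\label{dist2}
With reference to Definition \ref{setup}, let $H$ denote a quad or a hex.
\begin{enumerate}
\item Let $y\in H$ and $x\in\G_2(y)$. Then $x\in\G_2(H)$ if and only if neither line
of $\cl{x,y}$ through $y$ lies in $H$.
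\item Let $x\in\G_2(H)$ and $S=H\cap\G_2(x)$. Then distinct vertices of $S$ are at
distance two.
\item With $x,S$ as in (ii), exactly $2|S|$ lines through $x$ meet $\G_1(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Each of the two lines contains a neighbor of $x$, so the condition is
necessary. If $x\in H$, then both lines lie in $H$. If $x\notin H$ is adjacent to
$y'\in H$, then $y'$ is adjacent to $y$ by Lemma \ref{gate}, and the line $yy'$ lies
in both $H$ and $\cl{x,y}$.

(ii). The distance is at most two by Lemma \ref{gate}. A line through two vertices
of $S$ would lie in $H$ and contain a neighbor of $x$.

(iii). Each $y\in S$ has two common neighbors with $x$, and these lie on two
different lines through $x$. Every line in question arises in this way. Suppose one
line arises from distinct $y,y'\in S$, and let $z$ denote its vertex adjacent to $y$.
Then $\partial(z,y')\le2$, whereas $\partial(z,y')=3$ by (ii) and Lemma \ref{gate}.
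\end{proof}

\begin{lemma}\label{lower}
With reference to Definition \ref{setup}, we have $k\ge2s+2$.
\end{lemma}

\begin{proof}
Pick four lines $a,b,c,d$ of a hex $H$ through a vertex $y$. Let $Q$ denote the quad
on $c,d$, and pick $x\in\G_2(y)$ in the quad on $a,b$. Then $x\in\G_2(Q)$ by
Lemma \ref{dist2}(i). Since $H$ has diameter three, $x$ is ovoidal for $Q$, so
$|Q\cap\G_2(x)|=s+1$. By Lemma \ref{dist2}(iii), there are $2s+2$ lines through $x$
which meet $\G_1(Q)$. They all lie in $H$, since $H$ is closed.
\end{proof}

\section{The Vertices at Distance Two from a Hex}

Let $\G$ be as in Definition \ref{setup}. In this section we find how a hex meets
the subconstituents of a vertex at distance two from it.

\begin{definition}\label{hex}
Let $\G$ be as in Definition \ref{setup}, and fix a hex $H$. For $x\in\G_2(H)$ we put
\[
S(x):=H\cap\G_2(x),\qquad\sigma(x):=|S(x)|,\qquad j(x):=(\sigma(x)-1)/s .
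\]
We let $Z(x)$ denote the set of vertices of $H\cap\G_3(x)$ with no neighbor in
$S(x)$. We call a quad of $H$ {\em special} for $x$ whenever it contains at least two
vertices of $S(x)$. We omit $x$ from the notation when it is understood.
\end{definition}

\begin{lemma}\label{special}
With reference to Definition \ref{hex}, the following hold for $x\in\G_2(H)$.
\begin{enumerate}
\item Each vertex of $S$ lies in exactly $j$ special quads.
\item Either $j\in\{0,1\}$ or $j\ge s+1$.
\item Each vertex of $H$ has at most two neighbors in $S$.
\item $2j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By Theorem \ref{pq}, $x$ is ovoidal for each special quad, so such a quad
contains exactly $s+1$ vertices of $S$. Any two vertices of $S$ lie in a unique
special quad, by Lemma \ref{dist2}(ii). The assertion follows.

(ii). Suppose $j\ge2$. Then there exist a special quad $Q$ and a vertex
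$y\in S\setminus Q$. The $s+1$ quads $\cl{y,y'}$ with $y'\in Q\cap S$ are distinct,
since a quad containing two such $y'$ equals $Q$.

(iii). Suppose $z\in H$ has a neighbor in $S$. By Lemma \ref{dist2}(ii),
$\partial(x,z)=3$, and the neighbors of $z$ in $S$ lie on distinct lines through $z$.
These lines belong to both of the distinct hexes $H$ and $\cl{x,z}$. By
Lemma \ref{steiner} there are at most two of them.

(iv). Fix $y\in S$. Each of the other $sj$ vertices of $S$ has two common neighbors
with $y$. By (iii), this gives $2sj$ distinct vertices among the $sk$ neighbors of
$y$ in $H$.
\end{proof}

\begin{theorem}\label{Z}
With reference to Definition \ref{hex}, for $x\in\G_2(H)$ we have
\[
|Z|=s^2\left(\binom{k-1}2-j(k-1-j)\right)\ \ge\ \frac{s^2(k-1)(k-3)}4 .
\]
\end{theorem}

\begin{proof}
Put $n_i=|H\cap\G_i(x)|$. Column $x$ of $E$ sums to zero on each line, and each
vertex of $H$ is on $k$ lines of $H$. So this column sums to zero on $H$. Using
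Lemma \ref{idem}, we obtain the two relations
\[
\sigma+n_3+n_4=(s+1)h,\qquad s^2\sigma-sn_3+n_4=0 .
\]
Solving them, we find $n_3=h+(s-1)\sigma$.

There are $sk\sigma$ edges from $S$ to $H\cap\G_3(x)$. By Lemma \ref{special}(iii),
no vertex of $H$ has more than two neighbors in $S$, and so exactly $2\binom\sigma2$
of them have two. Therefore
\[
|Z|=n_3-sk\sigma+\sigma(\sigma-1)=h-(1+sj)\bigl(1+s(k-1-j)\bigr).
\]
Expanding gives the formula. The bound holds since $j(k-1-j)\le(k-1)^2/4$.
\end{proof}

\section{The First Inequality}

In this section we let $x$ range over $\G_2(H)$. For a function $f$ on $\G_2(H)$,
define the weighted mean
\[
\operatorname{av}(f):=\sum_x\sigma(x)f(x)\Big/\sum_x\sigma(x).
\]

\begin{lemma}\label{mean}
With reference to Definition \ref{hex},
\[
\sum_x\sigma(x)=|H|\,s^2\binom u2,\qquad \operatorname{av}(j)=\frac{k\xi}2 .
\]
Moreover, $\xi\le1$ and $k\le s^2+3$.
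\end{lemma}

\begin{proof}
Fix $y\in H$, and let $B$ denote the block of $H$ at $y$. By Lemma \ref{dist2}(i), the
vertices $x\in\G_2(H)$ with $y\in S(x)$ are obtained by choosing two lines
$a,b\notin B$ through $y$, and then one of the $s^2$ vertices of $\G_2(y)$ in the quad
on $a,b$. This gives the first formula.

Take such an $x$, and let $Q$ denote the quad on two lines $c,d\in B$. We claim that
$Q$ is special for $x$ if and only if $a,b,c,d$ lie in a common block. If they do, then
$x$ and $Q$ lie in a hex, so $x$ is ovoidal for $Q$, and $Q$ is special. Conversely,
suppose $Q$ is special, and pick $z\in c$ with $z\ne y$. The other line of $Q$ through
$z$ contains a vertex $y'\in S(x)$. The hex $\cl{x,z}$ contains $y$ and $y'$, so it
contains both $Q$ and $\cl{x,y}$. This proves the claim.

There are $\lambda-1$ blocks on $c,d$ other than $B$, and any two blocks on $c,d$ share
no further line. So the number of pairs $\{a,b\}$ for which $Q$ is special is
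$(\lambda-1)\binom{k-2}2=u(k-3)/2$. By Lemma \ref{special}(i),
\[
\sum_x\sigma(x)j(x)=|H|\binom k2s^2\,\frac{u(k-3)}2,
\]
and the second formula follows. Now $\xi\le1$ by Lemma \ref{special}(iv), so
$k-4<s^2$ by Lemma \ref{upper}.
\end{proof}

\begin{theorem}\label{first}
With reference to Definition \ref{hex},
\[
\operatorname{av}\Bigl(\frac1{1+sj}\Bigr)\le\frac\Lambda h,\qquad\mbox{where}\quad
\Lambda:=1+\frac sk\,(u+2k-2-k\xi).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{gate}, each vertex of $\G_1(H)$ has one neighbor in $H$, so
$|\G_1(H)|=su|H|$. Using (\ref{size}), we find
\begin{align*}
|X|-|H|-|\G_1(H)|
&=(s+1)\left(s^2\binom u2+\frac{s^3u}{k}\left(\binom{v-1}2-k\binom{k-1}2\right)\right)\\
&=(s+1)s^2\binom u2\Lambda .
\end{align*}
In the last step we used
$(v-1)(v-2)-k(k-1)(k-2)=(u-1)(u+2k-2-k\xi)$. The displayed number is at least
$|\G_2(H)|$, and Lemma \ref{mean} gives
\[
|\G_2(H)|=(s+1)h\,s^2\binom u2\operatorname{av}(1/\sigma). \qedhere
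\]
\end{proof}

To state a consequence, define
\[
\varphi(t):=\frac{t(1-t)^2}{1+(1-t)^2}\qquad(0<t<1).
\]
With $\eta=1-t$, the second derivative of $\log\varphi$ is
$-t^{-2}-2\eta^{-2}-2(1-\eta^2)(1+\eta^2)^{-2}$, which is negative. Hence on any closed
subinterval of $(0,1)$, the minimum of $\varphi$ is attained at an endpoint.

\begin{corollary}\label{firstcor}
With reference to Definition \ref{setup}, the following hold.
\begin{enumerate}
\item If $\xi\le0.7$, then $\varphi(\xi)\le1/s$.
\item If $s\ge3$, then $k\xi>s+1$ and $s\xi>\sqrt{s-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). Put $\eta=1-\xi$. By convexity, Theorem \ref{first} and Lemma \ref{mean} give
$\Lambda(1+sk\xi/2)\ge h$. Eliminating $u$ by means of (\ref{xi}), we find
\[
\Lambda\Bigl(1+\frac{sk\xi}2\Bigr)-h
=s\,\frac{(k-2)^2-2(k-1)\eta+k(k-2)\eta^2}{2k\xi}-s^2\,\frac{\eta(k\eta-1)}2 .
\]
Since $0<\eta<1$, the first numerator is at most $(k-2)^2(1+\eta^2)$. Therefore
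\[
s\xi\eta^2\,k(k-\eta^{-1})\le(k-2)^2(1+\eta^2).
\]
We have $\eta\ge0.3$, and $k\ge6$ by Lemma \ref{lower}, so
$k(k-\eta^{-1})\ge k^2-10k/3\ge(k-2)^2$. The assertion follows.

(ii). By Lemma \ref{upper} we have $\Lambda<s^3+2s+1$, and by Lemma \ref{lower} we have
$h\ge2s^4+s^3+2s^2+s+1$. Since $s\ge3$, it follows that $\Lambda/h<1/(2s)$. By
Lemma \ref{special}(ii),
\[
\frac1{1+sj(x)}\ge\frac{s+1-j(x)}{s(s+1)}\qquad(x\in\G_2(H)).
\]
Taking means and applying Theorem \ref{first}, we get $\operatorname{av}(j)>(s+1)/2$;
that is, $k\xi>s+1$. Multiplying by the bound on $\xi$ in Lemma \ref{upper}, and using
$k\ge2s+2$, we obtain $s^2\xi^2>(s+1)(k-4)/k\ge s-1$.
\end{proof}

\section{The Second Inequality}

In this section we take $x\in\G_2(H)$ as the base vertex, and examine the effect of $H$
on the Steiner system at $x$. Let $P=P(x)$ denote the set of lines through $x$ which
meet $\G_1(H)$. By Lemma \ref{dist2}(iii), $|P|=2+2sj$.

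\begin{lemma}\label{avoid}
With reference to Definition \ref{hex}, let $x\in\G_2(H)$ and $z\in Z$. Then the hex
$\cl{x,z}$ meets $H$ only in $z$, and it contains no line of $P$.
\end{lemma}

\begin{proof}
The set $H\cap\cl{x,z}$ is closed. If it has a second vertex, then it contains a line
through $z$. By Theorem \ref{sub}, this line has a vertex at distance two from $x$.
That vertex is a neighbor of $z$ in $S$, contradicting $z\in Z$.

Now suppose $\cl{x,z}$ contains a line of $P$. On this line is a vertex $w\notin H$
adjacent to some $y\in S$. By Lemma \ref{gate}, $y$ lies on a shortest path from $w$ to
$z$. Hence $y\in H\cap\cl{x,z}=\{z\}$, which is impossible since $z\notin S$.
\end{proof}

\begin{theorem}\label{second}
With reference to Definition \ref{hex}, let $x\in\G_2(H)$ and put $n=2+2sj$. Then
$n\le v$ and
\begin{equation}\label{sec}
s^2\left(\binom{k-1}2-j(k-1-j)\right)\ \le\
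\frac{(v-1)(v-2)(v-n)}{k(k-1)(k-2)}\cdot\frac{u}{u+n(k-1)} .
\end{equation}
\end{theorem}

\begin{proof}
We have $n=|P|\le v$. By Lemma \ref{avoid}, distinct vertices of $Z$ give distinct hexes
through $x$, so at least $|Z|$ blocks at $x$ are disjoint from $P$. We bound the number
of such blocks by the usual variance argument for designs. Summing over all $vr/k$
blocks $B$ at $x$, and using (\ref{lr}),
\[
\sum_B|B\cap P|=nr,\qquad
\sum_B|B\cap P|^2=nr+n(n-1)\lambda=\frac{nr\bigl(u+n(k-1)\bigr)}{v-1}.
\]
By the Cauchy--Schwarz inequality, at least $nr(v-1)/(u+n(k-1))$ blocks meet $P$. Hence
\[
|Z|\le\frac{vr}k-\frac{nr(v-1)}{u+n(k-1)}=\frac{ru(v-n)}{k\bigl(u+n(k-1)\bigr)} .
\]
Evaluate the two sides using Theorem \ref{Z} and (\ref{lr}).
\end{proof}

\begin{corollary}\label{secondcor}
With reference to Definition \ref{setup}, suppose $s\xi\ge3$. Then
\[
\xi^2(1+s\xi^2)<4 .
\]
\end{corollary}

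\begin{proof}
By Lemma \ref{mean}, we may choose $x$ with $j\ge k\xi/2$. Then $n>sk\xi\ge3k$. The
nonnegative numbers $v-1$, $v-2$, $v-n$ have sum less than $3(u-1)$, so their product is
less than $(u-1)^3$. Since $\xi\le1$, line (\ref{xi}) gives $u\le(k-2)^2/\xi$, whence
$n(k-1)/u>s\xi^2$. Now (\ref{sec}) and the bound in Theorem \ref{Z} give
\[
\frac{s^2\xi(u-1)}4<\frac{(u-1)^3}{k(k-1)(k-2)(1+s\xi^2)} .
\]
By Lemma \ref{upper} and (\ref{xi}), we have $(u-1)^2<s^2k(k-1)(k-3)/\xi$. It follows
that $\xi^2(1+s\xi^2)<4(k-3)/(k-2)<4$.
\end{proof}

\begin{lemma}\label{sixteen}
With reference to Definition \ref{setup}, we have $s\le16$.
\end{lemma}

\begin{proof}
Suppose $s\ge17$, so that $s\xi>4$ by Corollary \ref{firstcor}(ii). If $\xi\le0.4$, then
$s\varphi(\xi)>4\cdot0.36/1.36>1$. If $0.4\le\xi\le0.69$, then
$\varphi(\xi)\ge\min\{\varphi(0.4),\varphi(0.69)\}>0.06>1/s$. Both cases contradict
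Corollary \ref{firstcor}(i). Hence $\xi>0.69$, so $\xi^2>0.47$ and
\[
\xi^2(1+s\xi^2)>0.47\,(1+17\cdot0.47)>4 .
\]
This contradicts Corollary \ref{secondcor}.
\end{proof}

\section{The Multiplicities of a Hex}

Let $\G$ be as in Definition \ref{setup}. In this section we compute the eigenvalue
multiplicities of a hex $H$ from traces, and use their integrality.

The graph $H$ has intersection array $\{sk,s(k-1),s(k-2);1,2,k\}$. From its intersection
matrix we find that its eigenvalues are $sk$, $-k$, and the two roots $\theta$ of
$(\theta-s+1)(\theta-2s+2)=s(k-2)$. We write these roots as
\[
\theta_+=2s-2+e,\qquad\theta_-=s-1-e,
\]
where $e$ is the positive real number such that
\begin{equation}\label{e}
e(e+s-1)=s(k-2).
\end{equation}
Since $e<k-2$, we have $-k<\theta_-<\theta_+<sk$. Also $(sk-\theta_+)(sk-\theta_-)=2h$.

\begin{lemma}\label{mult}
With reference to Definition \ref{setup}, the scalar $e$ is an integer. The
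multiplicities of $-k$ and $\theta_+$ as eigenvalues of $H$ are, respectively,
\begin{align}
m&=s^5-\frac{2s^3(s^2-1)(s^2+sk-s+1)}{2s^2+(k-1)(2s+k-2)},\label{m}\\
m_+&=\frac{s(s+1)k(k-1)\,e\,(sk-\theta_-)}{2(k+\theta_+)(\theta_+-\theta_-)}.\label{mplus}
\end{align}
\end{lemma}

\begin{proof}
Let $A_H$ denote the adjacency matrix of $H$. The traces of $A_H$, $A_H^2$, $A_H^3$ are
$0$, $|H|sk$, $|H|sk(s-1)$. Hence for any scalars $\alpha,\beta$,
\[
\tr\bigl((skI-A_H)(A_H-\alpha I)(A_H-\beta I)\bigr)
=|H|\,sk\bigl((\alpha+1)(\beta+1)+s(k-1)\bigr).
\]
Take for $\alpha,\beta$ two of the eigenvalues $-k,\theta_+,\theta_-$. Then only the third
contributes to the trace. Writing $m_-$ for the multiplicity of $\theta_-$, and
$C=|H|sk(k-1)/(\theta_+-\theta_-)$, we obtain
\[
m=\frac{2s^3h}{(k+\theta_+)(k+\theta_-)},\quad
m_+=\frac{Ce}{(sk-\theta_+)(k+\theta_+)},\quad
m_-=\frac{C(e+s-1)}{(sk-\theta_-)(k+\theta_-)} .
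\]
The first two expressions simplify to (\ref{m}) and (\ref{mplus}). The denominator shown
for $m_+$ exceeds that for $m_-$ by $(\theta_+-\theta_-)(s-1)(k-3)>0$, so $m_+<m_-$. Thus
$\theta_+,\theta_-$ are not algebraic conjugates. They are therefore integers, and so is $e$.
\end{proof}

\begin{lemma}\label{two}
With reference to Definition \ref{setup}, the pair $(s,k)$ is $(3,10)$ or $(14,57)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lower}, \ref{mean}, and \ref{sixteen}, we have $s\le16$ and
$2s+2\le k\le s^2+3$. By (\ref{e}), $k=2+e+e(e-1)/s$, where the integer $e$ satisfies
\[
s\mid e(e-1),\qquad e\ge s+1,\qquad e(e+s-1)\le s(s^2+1).
\]
There is no such $e$ for $s=2$. The table lists every resulting $k$ for $3\le s\le16$. A
subscript is a prime which divides the denominator of (\ref{m}) in lowest terms. A star
means that (\ref{m}) is an integer.
\[
\begin{array}{r|l}
s&k\\ \hline
3&10^*\\
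4&12_{23}\\
5&14^*\\
6&16_{11},\ 23_{19},\ 27_{47},\ 36_{29}\\
7&18_{19},\ 42_{17},\ 47_{37}\\
8&20_{43},\ 48_{13},\ 53_{43}\\
9&22_{2},\ 54_{11},\ 59_{47}\\
10&24_{53},\ 38_{71},\ 42_{19},\ 60_{7},\ 65_{53},\ 87_{71},\ 93_{137}\\
11&26_{29},\ 66_{3},\ 71_{29}\\
12&28^*,\ 38^*,\ 58_{101},\ 72_{59},\ 77_{31},\ 93_{19},\ 123_{101},\ 143_{67}\\
13&30_{17},\ 78_{2},\ 83_{67},\ 155_{109},\ 162_{113}\\
14&32_{73},\ 53_{3},\ 57^*,\ 84_{23},\ 89_{73},\ 122_{5},\ 128_{19},\ 167_{47},\ 174_{3}\\
15&34_{13},\ 51_{11},\ 67^*,\ 90_{37},\ 95_{13},\ 122_{31},\ 146_{107},\ 179_{37},\ 186_{13},\ 223_{151}\\
16&36_{83},\ 96_{79},\ 101_{83},\ 191_{269},\ 198_{277}
\end{array}
\]
Only the six starred pairs remain. For $(s,k)=(5,14)$, $(12,28)$, $(12,38)$, $(15,67)$ we
have $e=6,13,16,25$, and the denominator of (\ref{mplus}) in lowest terms is divisible by
$2,37,43,2$, respectively. This leaves the two stated pairs.
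\end{proof}

\section{The Classification}

In this section we dispose of the last two pairs and deduce the main result.

\begin{theorem}\label{none}
There is no thick regular near octagon with $c_2=2$ and $c_3\ge4$.
\end{theorem}

\begin{proof}
Suppose $\G$ is as in Definition \ref{setup}, and apply Lemma \ref{two}.

First assume $(s,k)=(3,10)$. We have $u=8(\lambda-1)$, with $u\ge64$ since $\xi\le1$, and
$u<90$ by Lemma \ref{upper}. So $v\in\{74,82,90,98\}$. Since $r=(v-1)(v-2)/72$ is an
integer, $v$ is $74$ or $82$. Then $\operatorname{av}(j)=315/(u-1)>4$, so by
Lemma \ref{special}(iv) some $x$ has $j=5$ and $n=32$. The left side of (\ref{sec}) is
$144$. The right side is $90$ if $v=82$, and less than $56$ if $v=74$. This is a
contradiction. (This pair is also excluded by a theorem of Brouwer \cite{Br}, according to
which the hex itself does not exist.)

Next assume $(s,k)=(14,57)$. By Corollary \ref{firstcor}(ii), $\xi>15/57>0.26$. Both
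$\varphi(0.26)$ and $\varphi(0.6)$ exceed $0.08>1/14$, so $\xi>0.6$ by
Corollary \ref{firstcor}(i). Now Corollary \ref{secondcor} gives $\xi^2<1/2$. Since
$u-1=3024/\xi$ and $u=55(\lambda-1)$, it follows that $79\le\lambda\le92$. But
$r=\lambda(55\lambda+1)/56$ is an integer, so $56$ divides $\lambda(\lambda-1)$. In the given
range, divisibility by $8$ requires $\lambda\in\{80,81,88,89\}$, and divisibility by $7$
requires $\lambda\in\{84,85,91,92\}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\G$ denote a thick regular near $2D$-gon with $D\ge4$ and $c_2\ge2$. Then $\G$ is a
Hamming graph or a dual polar graph.
\end{theorem}

\begin{proof}
By Theorem \ref{known} we may assume $c_2=2$. A hex has intersection number
$b_2=s(c_3-2)>0$, so $c_3\ge3$. By Theorem \ref{sub}, $\G$ contains a thick regular near
octagon with the same $c_2$ and $c_3$. Hence $c_3=3$ by Theorem \ref{none}, and
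Theorem \ref{known} applies.
\end{proof}

The Hamming graphs and dual polar graphs are Q-polynomial \cite{BCN}. So Theorem \ref{main}
confirms, for the present class of graphs, the conjecture of Bannai and Ito \cite{BI} that
primitive distance-regular graphs of large diameter are Q-polynomial.

\begin{corollary}
Every thick regular near $2D$-gon with $D\ge4$ and $c_2\ge2$ is Q-polynomial.
\end{corollary}

\begin{remark}
Neither $D\ge4$ nor $c_2\ge2$ can be dropped from Theorem \ref{main}. The coset graph of the
extended ternary Golay code is a thick regular near hexagon with $c_2=2$ and $c_3=12$
\cite{SY}. The thick generalized octagons and the Hall--Janko near octagon have $D=4$ and
$c_2=1$ \cite{BCN}. We do not address the classification for $D=3$ or for $c_2=1$.
\end{remark}

\end{document}
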